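\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Wo}{W_0^{s,p}(\Omega)}

\begin{document}

\begin{center}
\textbf{Complete dichotomy and finite energy of the extremal solution\\ for the fractional $p$-Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equation $(-\Delta)^s_pu=\lambda f(u)$ in a bounded Lipschitz domain $\Omega\subset\R^N$ with zero exterior data, where $p>1$, $s\in(0,1)$, and $f$ is $C^1$, positive, nondecreasing and $(p-1)$-superlinear. Let $\lambda^*$ be the extremal parameter for bounded solutions. We prove that a $\Wo$ solution exists if and only if $\lambda\le\lambda^*$. Thus the extremal function is a stable solution of finite energy in every dimension. Beyond $\lambda^*$ the truncated problems blow up completely. W.~Zhang obtained the nonexistence when $f^{1/(p-1)}$ is convex, and the finiteness of the energy under power growth or convexity conditions, in $C^{1,1}$ domains. All these conditions are removed here.

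The proof rests on two estimates. One is a global energy and higher differentiability bound for minimal solutions, with constants independent of the nonlinearity. The other is a pointwise comparison for operators with nearby kernels, which takes the place of the Kato inequality.
\end{abstract}

\section{Introduction}
This paper determines the values of $\lambda>0$ for which the problem
\[
\begin{cases}
(-\Delta)_p^s u=\lambda f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega
\end{cases}
\leqno(P_\lambda)
\]
has a solution of finite energy. Throughout, $N\ge1$, $p>1$, $s\in(0,1)$, and $\Omega$ is a bounded Lipschitz domain, that is, locally the epigraph of a Lipschitz function. The only assumption on the nonlinearity is
\begin{itemize}
\item[$(F_1)$] $f\in C^1([0,\infty))$ is nondecreasing, $f(0)>0$, and $f(t)/t^{p-1}\to\infty$ as $t\to\infty$.
\end{itemize}
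We write $\lambda^*$ for the supremum of the $\lambda$ that admit a bounded solution, $u_\lambda$ for the minimal solution when $\lambda<\lambda^*$, and $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$. There are two questions. Can an unbounded solution exist for $\lambda>\lambda^*$? Is $u^*$ a solution of finite energy? We first recall what is known about them.

\subsection{Laplacian and $p$-Laplacian cases}
For the Laplacian and convex $f$, Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR} excluded weak solutions for $\lambda>\lambda^*$. They compose a solution with a concave function built from $f$, and the concavity of this function comes from the convexity of $f$. Brezis and V\'azquez \cite{BV} asked whether $u^*\in H^1_0(\Omega)$. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved this for convex $f$ and $C^3$ domains, by means of a universal $W^{1,2+\gamma}$ estimate.

For the $p$-Laplacian, Cabr\'e and Sanch\'on \cite{CS} constructed the minimal branch and proved that $u^*$ has finite energy when $f$ is power-like. Finite energy under convexity assumptions was studied in \cite{San,CaS}.

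\subsection{Fractional Laplacian case}
For $p=2$, Ros-Oton and Serra \cite{RS} deduced $u^*\in H^s(\R^N)$ from the Pohozaev identity when $\Omega$ is convex. For convex $f$, Xiao \cite{X} recently proved universal interior H\"older and energy estimates for stable solutions in the optimal range of dimensions. Peng and Zou \cite{PZ} obtained an interior Sobolev estimate in all dimensions for convex nondecreasing $f$. These works use the linearity of the operator.

\subsection{Fractional $p$-Laplacian case}
The closest earlier work is that of Zhang \cite{Z}, who treats $(P_\lambda)$ in $C^{1,1}$ domains. Under $(F_1)$ he shows that $0<\lambda^*<\infty$ and that $u_\lambda$ is bounded and stable for $\lambda<\lambda^*$ \cite[Theorem 1.5]{Z}. He excludes $\Wo$ solutions for $\lambda>\lambda^*$ provided that $f^{1/(p-1)}$ is convex \cite[Theorem 1.6]{Z}. He also proves that $u^*$ is a stable $\Wo$ solution in each of the following situations \cite[Theorems 1.10, 1.14, 1.15]{Z}:
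\begin{itemize}
\item[--] $f(t)=O(t^m)$ and $\liminf_{t\to\infty}tf'(t)/f(t)\ge m$ for some $m>p-1$;
\item[--] $(F_2)$ holds, $p\ge2$ and $N<sp(1+\frac p{p-1})$;
\item[--] $(F_2)$ holds, $f\in C^2$, and $ff''/f'^2$ has a limit larger than $\frac{p-2}{p-1}$ at infinity.
\end{itemize}
Here $(F_2)$ means that $(f-f(0))^{1/(p-1)}$ is convex if $p\ge2$, and that $f$ is convex if $p<2$.

\subsection{Main results}
Put $\delta u=u(x)-u(y)$, $J(t)=|t|^{p-2}t$ and $d\nu=|x-y|^{-N-sp}dx\,dy$. We abbreviate $L=(-\Delta)^s_p$ and set
\[
[u]^p=\int_{\R^{2N}}|\delta u|^pd\nu,\qquad \langle Lu,\varphi\rangle=\int_{\R^{2N}}J(\delta u)\,\delta\varphi\,d\nu .
\]
For a bounded open set $D$, the space $W^{s,p}_0(D)$ consists of the functions in $W^{s,p}(\R^N)$ that vanish a.e.\ outside $D$. Equations and inequalities in $D$ are tested with all nonnegative $\varphi\in W_0^{s,p}(D)$. Solutions and supersolutions of Dirichlet problems in $\Omega$ are always nonnegative elements of $\Wo$. As in \cite{Z}, a solution $u$ of $(P_\lambda)$ is \emph{stable} if
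\begin{equation}\label{stab}
\lambda\int_\Omega f'(u)\varphi^2dx\le(p-1)\int_{\R^{2N}}|\delta u|^{p-2}(\delta\varphi)^2d\nu
\end{equation}
for all $\varphi\in\Wo$ when $p\ge2$, and for all $\varphi\in\Wo$ with $|\delta\varphi|\le C_\varphi|\delta u|$ when $p<2$.

Our main theorem answers both questions under $(F_1)$ alone. Let
\[
\beta=\frac1{6\max\{1,p-1\}}.
\]

\begin{theorem}\label{main}
Let $N\ge1$, $p>1$, $s\in(0,1)$, let $\Omega$ be a bounded Lipschitz domain, and let $f$ satisfy $(F_1)$. Then $0<\lambda^*<\infty$, and $(P_\lambda)$ has a $\Wo$ solution if and only if $\lambda\le\lambda^*$. More precisely:
\begin{itemize}
\item[\rm(i)] For $\lambda<\lambda^*$ the minimal solution satisfies $\|f(u_\lambda)\|_\infty\le C(\lambda^*-\lambda)^{-N/\beta}$, with $C$ independent of $\lambda$.
\item[\rm(ii)] $u_\lambda\to u^*$ strongly in $\Wo$, and $u^*$ is the minimal solution of $(P_{\lambda^*})$. It is stable.
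\item[\rm(iii)] For $\lambda>\lambda^*$ there is no supersolution, and blow-up is complete. Namely, let $U_n$ be the minimal solution of $(P_\lambda)$ with $f$ replaced by $\min\{f,n\}$. For each ball $B\Subset\Omega$ there is $c>0$ such that $U_n\ge c\,n^{1/(p-1)}$ in $B$ for all large $n$.
\end{itemize}
\end{theorem}

The notion of complete blow-up is the one used in \cite{BC}. The rate in (iii) is the largest possible, since $U_n\le Cn^{1/(p-1)}$ by comparison. No optimality is claimed for the exponent in (i).

The first ingredient is an estimate for the problem
\begin{equation}\label{Pg}
Lu=g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
\end{equation}
where $g:[0,\infty)\to(0,\infty)$ is any continuous nondecreasing function.

\begin{theorem}\label{energy}
Let $B\Subset\Omega$ be a ball. There are $\vartheta=\vartheta(N,s,p)>0$ and $C=C(N,s,p,\Omega,B)$, both independent of $g$, such that every bounded minimal solution $u$ of \eqref{Pg} satisfies
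\begin{equation}\label{univ}
[u]+\sup_{h\in\R^N\setminus\{0\}}\frac{[u(\cdot+h)-u]}{|h|^{\vartheta}}\le C\inf_Bu .
\end{equation}
\end{theorem}

To prove it, we replace $u(x)$ by the minimum of $u$ on a segment of length $r$ starting at $x$. For a local minimizer this raises the energy functional by at most $Cr[u]^p$, whereas each peak of width $r$ raises it by a definite amount. Hence narrow peaks carry little energy. Comparison with the maximum and minimum of translates is an idea of Savin and Valdinoci \cite{SV}, developed in \cite{CSV}. The use of translations of minimizers in Lipschitz domains goes back to Savar\'e \cite{Sav}; see \cite{BLN} for convex nonlocal functionals.

The second ingredient concerns the operators $\langle L_aW,\varphi\rangle=\int a\,J(\delta W)\delta\varphi\,d\nu$, where $a(x,y)$ is symmetric and measurable.

\begin{proposition}\label{comp}
Given $M\ge1$ and $\alpha\in(0,1)$, there are $C,\e_0>0$, depending also on $N,s,p,\Omega$, with the following property. Let $0<\e<\e_0$ and $|a-1|\le\e$. Suppose that $0\le v\in\Wo$ and $0\le W\in W^{s,p}(\R^N)$ satisfy
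\[
0\le Lv\le L_aW\ \text{ in }\Omega,\qquad [v]+\|v\|_{C^\alpha(\R^N)}+\|W\|_{C^\alpha(\R^N)}\le\e^{-M}.
\]
Then $(1-C\e^\beta)v\le\max\{W,\e^\beta\}$ in $\R^N$.
\end{proposition}

It is used as follows. Taking a minimum of translates removes the high values of a supersolution, but shrinks the domain. Stretching the domain back perturbs the kernel. Proposition \ref{comp} shows that this perturbation costs only a small decrease of $\lambda$, although the functions involved may be as large as any fixed power of $1/\e$.

\begin{remark}\rm
By Fatou's lemma, the proof also gives $[u^*(\cdot+h)-u^*]\le C|h|^\vartheta$. Superlinearity cannot be dropped from Theorem \ref{main}: for $p=2$ and $f(t)=1+t$, $\lambda^*$ is the first eigenvalue and $(P_{\lambda^*})$ has no solution. The optimal range of dimensions in which $u^*$ is bounded is a separate question, which we do not settle.
\end{remark}

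Section \ref{s2} collects basic estimates. Proposition \ref{comp} is proved in Section \ref{s3}, Theorem \ref{energy} in Section \ref{s4}, and Theorem \ref{main} in Section \ref{s5}.

\section{Basic estimates for the fractional $p$-Laplacian}\label{s2}
Unless otherwise indicated, $c,C>0$ depend only on $N,s,p,\Omega$. We write $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$, and $\wedge,\vee$ for minimum and maximum. The following known facts require no regularity of the boundary.
\begin{itemize}
\item[(K1)] If $u,v\in W^{s,p}(\R^N)$, $Lu\le Lv$ in a bounded open set $D$ and $u\le v$ outside $D$, then $u\le v$ \cite[Proposition 2.10]{IMS}. A bounded right-hand side determines a unique solution in $W_0^{s,p}(D)$.
\item[(K2)] If $D$ is a ball, the solution $\xi\in W^{s,p}_0(D)$ of $L\xi=1$ is bounded, and is bounded away from zero on compact subsets of $D$ \cite[Section 4]{IMS}.
\item[(K3)] If \eqref{Pg} has a supersolution, it has a solution $u$ that lies below all supersolutions, called the minimal solution. This solution minimizes
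\begin{equation}\label{I}
I(w)=\frac1p[w]^p-\int_{\R^N}G(w)\,dx,\qquad G(t)=\int_0^tg,
\end{equation}
among all $w\in\Wo$ with $0\le w\le u$ \cite[Lemma 4.1 and Proposition 4.3]{Z}.
\end{itemize}
By (K1) and (K2), solutions of \eqref{Pg} are positive in $\Omega$.

The Lipschitz condition enters only through the following property. There are $X\in C_c^\infty(\R^N;\R^N)$ and $\tau_0\in(0,1)$ such that, for $0<\tau\le\tau_0$,
\begin{equation}\label{geo}
B_{4\tau}(x+\tau X(x))\subset\Omega\quad(x\in\overline\Omega),\qquad
B_{4\tau}(x-\tau X(x))\cap\Omega=\emptyset\quad(x\notin\Omega).
\end{equation}
One obtains $X$ by gluing the inward axes of finitely many Lipschitz charts with a partition of unity, and multiplying by a large constant. We take $\tau_0\operatorname{Lip}(X)\le\frac12$. Then $\Phi_\tau=\mathrm{id}+\tau X$ is a diffeomorphism of $\R^N$, and
\begin{equation}\label{Phi}
\Phi_\tau(\Omega+\overline B_\tau)\subset\Omega,\qquad |\det D\Phi_\tau-1|+\Big|\frac{|\Phi_\tau(x)-\Phi_\tau(y)|}{|x-y|}-1\Big|\le C\tau .
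\end{equation}

For intervals $A,A'\subset\R$ let
\[
\Gamma(A,A')=p(p-1)\int_A\int_{A'}|t-t'|^{p-2}dt\,dt',
\]
with the convention that $(a,b)=\emptyset$ when $a\ge b$. Note that $\Gamma(A,A)=2|A|^p$. Define
\[
\mathcal R(w,\tilde w)=\int_{\R^{2N}}\Gamma\big((w(x),\tilde w(x)),(\tilde w(y),w(y))\big)\,d\nu\ge0 .
\]

\begin{lemma}\label{lattice}
For $w,\tilde w\in W^{s,p}(\R^N)$,
\begin{equation}\label{lat}
[w]^p+[\tilde w]^p-[w\wedge\tilde w]^p-[w\vee\tilde w]^p=2\mathcal R(w,\tilde w).
\end{equation}
If moreover $Lw\ge k$ and $L\tilde w\ge k$ in $D$, where $k\in L^\infty(D)$, then $L(w\wedge\tilde w)\ge k$ in $D$.
\end{lemma}
\begin{proof}
Only pairs $(x,y)$ at which $w-\tilde w$ has opposite signs contribute to the left side of \eqref{lat}. If $a_1=w(x)<a_2=\tilde w(x)$ and $b_1=\tilde w(y)<b_2=w(y)$, the contribution is
\[
|a_1-b_2|^p+|a_2-b_1|^p-|a_1-b_1|^p-|a_2-b_2|^p=\Gamma((a_1,a_2),(b_1,b_2)).
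\]
Symmetry in $x,y$ gives \eqref{lat}.

Let $\mathcal J(z)=\frac1p[z]^p-\int_Dkz$. If $z\le w$ outside $D$, convexity gives $\mathcal J(z\vee w)\ge\mathcal J(w)$, so $\mathcal J(z\wedge w)\le\mathcal J(z)$ by \eqref{lat}. The same holds for $\tilde w$. Apply these two facts in turn to $z=w\wedge\tilde w+t\varphi$, where $t>0$ and $0\le\varphi\in W_0^{s,p}(D)$. We get $\mathcal J(w\wedge\tilde w)\le\mathcal J(w\wedge\tilde w+t\varphi)$, and it remains to differentiate at $t=0$.
\end{proof}

The next two lemmas are variants of estimates in \cite{DKP,IMS}, and the iteration in the second follows \cite{Sil}. We include proofs of the forms that we need. Infima and oscillations are understood in the essential sense. Set
\[
T(v;x,\rho)=\rho^{sp}\int_{|y-x|>4\rho}\frac{|v(y)|^{p-1}}{|y-x|^{N+sp}}\,dy .
\]

\begin{lemma}\label{harnack}
Let $v$ be bounded with $[v]<\infty$. Assume that $v\ge0$ in $B_{4\rho}(x)$ and $Lv\ge-K$ in $B_{2\rho}(x)$, where $K\ge0$. Then, with $C=C(N,s,p)$,
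\[
T(v_+;x,\rho)\le C\Big(\inf_{B_\rho(x)}v^{p-1}+T(v_-;x,\rho)+K\rho^{sp}\Big).
\]
\end{lemma}
\begin{proof}
By scaling, take $x=0$ and $\rho=1$. Let $\xi$ be the function in (K2) for $B_2$, and let $\kappa>\inf_{B_1}v/\inf_{B_1}\xi$. Then $\varphi=(\kappa\xi-v_+)_+\in W_0^{s,p}(B_2)$ is not zero, and
\[
\int\big(J(\kappa\delta\xi)-J(\delta v)\big)\delta\varphi\,d\nu\le(\kappa^{p-1}+K)\int\varphi\,dx .
\]
The integrand on the left is nonnegative on $B_4\times B_4$. If $\varphi(x)>0$ and $|y|>4$, then $0\le v(x)\le C\kappa$, $|x-y|$ is comparable to $|y|$, and
\[
J(\kappa\delta\xi)-J(\delta v)\ge J(v(y)-v(x))\ge cv_+(y)^{p-1}-Cv_-(y)^{p-1}-C\kappa^{p-1}.
\]
Dividing by $\int\varphi$, we obtain $T(v_+;0,1)\le C(\kappa^{p-1}+T(v_-;0,1)+K)$. Now let $\kappa$ decrease to its lower bound.
\end{proof}

In particular, if $v\ge0$ in $\R^N$ and $Lv\ge0$ in $B_{2\rho}(y)$, then
\begin{equation}\label{chain}
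\inf_{B_r(x)}v\le C_\Lambda\inf_{B_\rho(y)}v\qquad\text{whenever }r\ge8\rho\text{ and }|x-y|+r\le\Lambda\rho .
\end{equation}

\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ such that every $u\in\Wo$ with $0\le Lu\le K$ in $\Omega$ satisfies $\|u\|_{C^\alpha(\R^N)}\le CK^{1/(p-1)}$.
\end{lemma}
\begin{proof}
Take $K=1$. Comparison with (K2) in a large ball gives $0\le u\le C$. For compactly supported $0\le\varphi\in W^{s,p}(\R^N)$ and $t>0$, convexity gives
\[
\tfrac1p[u-t\varphi]^p\ge\tfrac1p[(u-t\varphi)_+]^p\ge\tfrac1p[u]^p-\langle Lu,u\wedge t\varphi\rangle\ge\tfrac1p[u]^p-t\int\varphi\,dx .
\]
Hence $Lu\le1$ in every ball of $\R^N$.

Fix $x\in\R^N$. We show by induction that $\operatorname{osc}_{B_\rho(x)}u\le M\rho^\alpha$ for all $\rho=8^{-j}$, $j\in\mathbb Z$. For $M$ large this holds when $\rho\ge\tau_0/2$. Let $\rho<\tau_0/2$ and assume the claim for all larger radii. Put $O=M(8\rho)^\alpha$ and
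\[
v_1=u-\inf_{B_{8\rho}(x)}u,\qquad v_2=O-v_1 .
\]
We may assume $\operatorname{osc}_{B_{8\rho}(x)}u\ge8^{-\alpha}O$, since otherwise there is nothing to prove. Both $v_i$ take values in $[0,O]$ on $B_{8\rho}(x)$, and $Lv_i\ge-1$ in $B_{2\rho}(x)\cap\Omega$. By the induction hypothesis,
\[
(v_i)_-(y)\le\big((|y-x|/\rho)^\alpha-8^{-\alpha}\big)O\qquad\text{for }|y-x|>4\rho .
\]
Thus $T((v_i)_-;x,\rho)\le o(1)O^{p-1}$ as $\alpha\to0$.

If $B_{2\rho}(x)\subset\Omega$, then $v_1+v_2=O$ shows that $T((v_i)_+;x,\rho)\ge cO^{p-1}$ for one index $i$. Otherwise, \eqref{geo} shows that $\inf_{B_{8\rho}(x)}u=0$, and that $v_2=O$ on a ball of radius $8\rho$ within distance $C\rho$ of $x$. The same lower bound then holds with $i=2$, and $Lv_2\ge-1$ in all of $B_{2\rho}(x)$.

If $\alpha(p-1)\le sp$, then $\rho^{sp}\le(O/M)^{p-1}$. So for $\alpha$ small and $M$ large, Lemma \ref{harnack} gives $v_i\ge c'O$ in $B_\rho(x)$, with $c'$ independent of $\alpha$ and $M$. Choosing also $8^{-\alpha}\ge1-c'$ completes the induction.
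\end{proof}

\section{Comparison estimate for perturbed kernels}\label{s3}
We run a De Giorgi iteration for a fixed number of steps, each of which gains a power of $\e$. The sign of $Lv$ allows us to control the error by the height of $v$ on the set where comparison fails.

\begin{proof}[\bf Proof of Proposition \ref{comp}]
Constants here may depend on $M$ and $\alpha$, and $\e$ is small. Put $b=\min\{1,p-1\}$, so that $3\beta(p-1)=b/2$. We first prove the following claim:
\begin{equation}\label{claim}
\text{if }t\ge1\text{ and }v\le t\text{ on }\{v>W\},\quad\text{then}\quad v-W\le C\e^{3\beta}t .
\end{equation}
Let $z=v-W$ and $\ell=\e^{3\beta}t$. For $j\ge0$ set $\chi_j=\ell^{-1}\min\{(z-j\ell)_+,\ell\}\in\Wo$.

\smallskip
\emph{Step 1.} The increment $\psi=\ell\,\delta\chi_j$ lies between $0$ and $\delta z$. Since $\delta W=\delta v-\delta z$ and $J$ is increasing,
\begin{align*}
\big(J(\delta v)-aJ(\delta W)\big)\psi&\ge\tfrac12\big(J(\delta v)-J(\delta v-\psi)\big)\psi-\e|\delta v|^{p-1}|\psi|\\
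&\ge c\,(|\delta v|+|\psi|)^{p-2}\psi^2-\e|\delta v|^{p-1}|\psi| .
\end{align*}
The left side has nonpositive integral. So $P=(|\delta v|+|\psi|)^{p-2}\psi^2$ satisfies $\int P\,d\nu\le C\e\int|\delta v|^{p-1}|\psi|\,d\nu$. If $p\ge2$, then $|\psi|^p\le P$. If $p<2$, considering the cases $|\psi|\ge\e|\delta v|$ and $|\psi|<\e|\delta v|$ gives
\[
|\psi|^p\le C\e^{p-2}P+\e^{p-1}|\delta v|^{p-1}|\psi| .
\]
For every $p$, therefore, $\int|\psi|^pd\nu\le C\e^b\int|\delta v|^{p-1}|\psi|\,d\nu$. As $\ell^{p-1}=\e^{b/2}t^{p-1}$, this reads
\begin{equation}\label{dg1}
[\chi_j]^p\le C\e^{b/2}t^{1-p}\int|\delta v|^{p-1}|\delta\chi_j|\,d\nu .
\end{equation}
In particular, H\"older's inequality gives $[\chi_0]\le C[v]\le C\e^{-M}$.

\smallskip
\emph{Step 2.} For $j\ge1$ let $\zeta=(2t\chi_{j-1}-v)_+\in\Wo$ and $Q=2t|\delta\chi_{j-1}|$. The increment $\delta\zeta$ lies between $0$ and $2t\delta\chi_{j-1}-\delta v$. Hence $|\delta v|+|\delta\zeta|\le Q$ wherever $\delta v\,\delta\zeta>0$. Since $\langle Lv,\zeta\rangle\ge0$,
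\begin{equation}\label{dg2}
\int|\delta v|^{p-1}|\delta\zeta|\,d\nu\le2\int_{\{\delta v\,\delta\zeta>0\}}|\delta v|^{p-1}|\delta\zeta|\,d\nu\le2\int Q^pd\nu .
\end{equation}
We also have the pointwise inequality
\begin{equation}\label{dg3}
t|\delta v|^{p-1}|\delta\chi_j|\le|\delta v|^{p-1}|\delta\zeta|+(Q+t|\delta\chi_j|)^p .
\end{equation}
This is clear if $\delta\chi_j=0$ or $|\delta v|\le Q+t|\delta\chi_j|$. In the remaining case we may assume $\chi_j(x)>0$. Then $\chi_{j-1}(x)=1$ and $v(x)\le t$, so $\zeta(x)\ge t$. It follows that $|\delta\zeta|\ge\min\{t,|\delta v|-Q\}\ge t|\delta\chi_j|$, which proves \eqref{dg3}.

By \eqref{dg1}--\eqref{dg3}, $[\chi_j]^p\le C\e^{b/2}([\chi_{j-1}]^p+[\chi_j]^p)$. Thus $[\chi_j]^p\le\e^{b/4}[\chi_{j-1}]^p$, and the Poincar\'e inequality yields
\[
|\{z\ge(k+1)\ell\}|\le C[\chi_k]^p\le C\e^{kb/4-Mp}.
\]
Fix an integer $k$ with $kb/4-Mp>N(M+3\beta)/\alpha$. If $z\ge(k+2)\ell$ at some point, the H\"older bound and $\ell\ge\e^{3\beta}$ give $z\ge(k+1)\ell$ on a ball of radius $\e^{(M+3\beta)/\alpha}$. This is impossible for small $\e$, and \eqref{claim} follows.

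\smallskip
\emph{Step 3.} Fix an integer $l\ge M/\beta+2$, and take $\e$ so small that $(l+1)\e^\beta<1$. Put $\theta_j=1-j\e^\beta$ and $m_j=\sup(\theta_jv-W)_+$ for $0\le j\le l+1$. Each $\theta_jv$ satisfies the assumptions made on $v$. On $\{\theta_{j+1}v>W\}$ we have $\e^\beta v\le\theta_jv-W\le m_j$. So \eqref{claim}, applied to $\theta_{j+1}v$, gives
\[
m_{j+1}\le C\e^{3\beta}\max\{1,\e^{-\beta}m_j\}\le\max\{\e^{2\beta},\e^\beta m_j\}.
\]
Since $m_0\le\e^{-M}$, we get $m_l\le\e^{2\beta}$. At points where $v\ge\e^\beta$ it follows that $\theta_{l+1}v\le\theta_lv-\e^{2\beta}\le W$. At all other points $\theta_{l+1}v\le\e^\beta$.
\end{proof}

\section{Energy estimate for minimal solutions}\label{s4}
Let $I$ be the functional \eqref{I}, regarded on nonnegative bounded functions in $W^{s,p}(\R^N)$ with compact support. It is invariant under translations, and by \eqref{lat},
\begin{equation}\label{latI}
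I(w)+I(\tilde w)-I(w\wedge\tilde w)-I(w\vee\tilde w)=\tfrac2p\mathcal R(w,\tilde w)\ge0 .
\end{equation}
We call a bounded solution $u$ of \eqref{Pg} a \emph{local minimizer} if, for some $\eta>0$,
\begin{equation}\label{locmin}
I(u)\le I(w)\qquad\text{for all }w\in\Wo\text{ with }0\le w\le u+\eta .
\end{equation}
In Sections \ref{s41} and \ref{s42}, $u$ is a local minimizer. It is uniformly continuous on $\R^N$ by Lemma \ref{holder}. No constant will depend on $u$, $g$ or $\eta$.

\subsection{Minima along segments}\label{s41}
For a unit vector $e$ and $\sigma>0$, define
\[
w_{e,\sigma}(x)=\min_{0\le\rho\le\sigma}u(x+\rho e).
\]

\begin{lemma}\label{erosion}
We have $w_{e,\sigma}\in\Wo$ and $I(w_{e,\sigma})\le I(u)+C\sigma[u]^p$.
\end{lemma}
\begin{proof}
Let $\tau=\sigma/n$ with $n$ a large integer, and put $u_k=u(\cdot+k\tau e)$ and $z=u_0\vee u_1$. Then $[z]^p\le2[u]^p$. Since $g$ is nondecreasing, we also have $\int G(z)\le2\int ug(u)=2[u]^p$. By \eqref{Phi} and uniform continuity, $z\circ\Phi_\tau^{-1}$ is admissible in \eqref{locmin} for large $n$. A change of variables gives
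\[
I(u)\le I(z\circ\Phi_\tau^{-1})\le I(z)+C\tau[u]^p .
\]
By \eqref{latI} and translation invariance, $b_k=u_k\wedge u_{k+1}$ therefore satisfies $I(b_k)\le I(u)+C\tau[u]^p$ for every $k$.

Let $w_k=u_0\wedge\dots\wedge u_k$, so that $w_{k+1}=w_k\wedge b_k$. Since $0\le w_k\vee b_k\le u_k$, a translate of $w_k\vee b_k$ is admissible in \eqref{locmin}, and $I(w_k\vee b_k)\ge I(u)$. Hence
\[
I(w_{k+1})\le I(w_k)+I(b_k)-I(w_k\vee b_k)\le I(w_k)+C\tau[u]^p .
\]
Summing, $I(w_n)\le I(u)+C\sigma[u]^p$. As $n\to\infty$ we have $w_n\to w_{e,\sigma}$ uniformly, and Fatou's lemma concludes the proof.
\end{proof}

Write $m(x,r)=\min_{\overline B_r(x)}u$. An \emph{$r$-net} is a finite family of points $x_i$ lying in distinct cubes of a grid whose cubes have diameter $r/4$. For each fixed $\Lambda$, the balls $B_{\Lambda r}(x_i)$ have bounded overlap. Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$. If $t_i\ge0$, $|y_i-x_i|\le\Lambda r$ and $r/\Lambda\le\rho\le r$, then
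\begin{equation}\label{bump}
\varphi=\sum_it_i\,\phi\Big(\frac{\cdot-y_i}\rho\Big)\qquad\text{satisfies}\qquad[\varphi]^p\le C_\Lambda r^{N-sp}\sum_it_i^p .
\end{equation}
Indeed, splitting the integral at $|x-y|=r$ gives $[\varphi]^p\le Cr^{-sp}(\|\varphi\|_p^p+r^p\|\nabla\varphi\|_p^p)$.

Given $\Lambda\ge2$, we say that $x$ is a \emph{peak of height $H>0$ at scale $r$} if, for some $R\in[2r,\Lambda r]$,
\begin{equation}\label{peak}
\big|\{u>m(x,r)-H\}\cap\big(B_{8R}(x)\setminus B_{4R}(x)\big)\big|\le\tfrac12|B_R| .
\end{equation}
In the next two proofs, the unit sphere carries its uniform probability measure, $\sigma=r/2$, and $t_i=m(x_i,r)$. Note that $w_{e,\sigma}\ge t_i$ in $B_\sigma(x_i)$.

\begin{lemma}\label{interior}
If $\{x_i\}$ is an $r$-net and each $x_i$ is a peak of height $H_i$ at scale $r$, then
\[
r^{N-sp}\sum_iH_i^p\le C_\Lambda r[u]^p .
\]
\end{lemma}
\begin{proof}
Let $R_i$ be the radius in \eqref{peak}. Let $Y_i(e)$ be the set of $y\in B_\sigma(x_i)$ for which there is $\rho\in(5R_i,7R_i)$ with
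\[
u(y+\rho e)\le t_i-H_i\quad\text{and}\quad u(y-\rho e)\le t_i-H_i .
\]
For fixed $y\in B_\sigma(x_i)$, polar coordinates and \eqref{peak} show that the directions with $y\notin Y_i(e)$ have measure at most $(7^N-5^N)^{-1}\le\frac12$. So the mean of $|Y_i(e)|$ over $e$ is at least $|B_\sigma|/2$, and the mean of $|Y_i(e)|^2$ is at least $cr^{2N}$.

Fix $e$, and put $w=w_{e,\sigma}$ and $\tilde w=w(\cdot-\sigma e)$. Both functions lie between $0$ and $u$. By \eqref{latI}, \eqref{locmin} and Lemma \ref{erosion},
\begin{equation}\label{Rbound}
\mathcal R(w,\tilde w)\le p\,(I(w)-I(u))\le Cr[u]^p .
\end{equation}
Consider the intervals $A(x)=(w(x),\tilde w(x))$ and $A'(x)=(\tilde w(x),w(x))$, and let $k=\lceil14\Lambda\rceil$. If $y\in Y_i(e)$, the sequence $w(y+j\sigma e)$ is at least $t_i$ at $j=0$. It is at most $t_i-H_i$ for some $j\in[1,k]$ and for some $j\in[-k,-1]$. Hence each of the families
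\[
\{A(y+j\sigma e)\}_{1\le j\le k},\qquad\{A'(y-l\sigma e)\}_{0\le l<k}
\]
covers $(t_i-H_i,t_i)$ up to finitely many points. For $y,y'\in Y_i(e)$ it follows that
\[
\sum_{j,l}\Gamma\big(A(y+j\sigma e),A'(y'-l\sigma e)\big)\ge2H_i^p .
\]
Integrating in $y$ and $y'$, we find
\[
\int_{B_{kr}(x_i)\times B_{kr}(x_i)}\Gamma(A(x),A'(y))\,d\nu\ge c_\Lambda r^{-N-sp}H_i^p|Y_i(e)|^2 .
\]
Now sum over $i$, use the bounded overlap and \eqref{Rbound}, and take the mean over $e$.
\end{proof}

\begin{lemma}\label{boundary}
If $\{x_i\}\subset\Omega$ is an $r$-net with $d(x_i)\le2\Lambda r$, then
\[
r^{N-sp}\sum_im(x_i,r)^p\le C_\Lambda r[u]^p .
\]
\end{lemma}
\begin{proof}
Constants here may depend on $\Lambda$. For $r\ge\tau_0$ it suffices to note that $r^N\sum t_i^p\le C\|u\|_p^p\le C[u]^p$. So let $r<\tau_0$, and discard the indices with $t_i=0$. Put $\tau=r/(8+8\|X\|_\infty)$, choose $z_i\in\partial\Omega$ nearest to $x_i$, and set
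\[
y_i=z_i+\tau X(z_i),\qquad y_i'=z_i-\tau X(z_i),\qquad\ell_i=|y_i-y_i'|\le\sigma .
\]
By \eqref{geo}, $B_{4\tau}(y_i)\subset\Omega$ and $u=0$ on $B_{4\tau}(y_i')$. By \eqref{chain}, $u\ge ct_i$ on $B_\tau(y_i)$. The set of directions $S_i=\{e:|y_i+\ell_ie-y_i'|<\tau\}$ has measure at least $c$. For $e\in S_i$ we have $w_{e,\sigma}=0$ on $B_\tau(y_i)$.

Fix $e$, and put
\[
w=w_{e,\sigma},\qquad\varphi=\sum_{i:\,e\in S_i}t_i\,\phi\Big(\frac{\cdot-y_i}\tau\Big),\qquad\Sigma(e)=r^{N-sp}\sum_{i:\,e\in S_i}t_i^p .
\]
Then $w\varphi=0$, and $\varphi\le Cu$ by bounded overlap. For small $\kappa\in(0,1)$, therefore, $w\wedge\kappa\varphi=0$ and $w\vee\kappa\varphi\le u$. By \eqref{latI}, \eqref{locmin}, Lemma \ref{erosion} and \eqref{bump},
\[
\tfrac2p\mathcal R(w,\kappa\varphi)\le I(w)-I(u)+I(\kappa\varphi)\le Cr[u]^p+C\kappa^p\Sigma(e).
\]
If $e\in S_i$, then on $B_{\tau/2}(y_i)\times B_\sigma(x_i)$ the integrand of $\mathcal R(w,\kappa\varphi)$ is at least
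\[
\Gamma((0,\kappa t_i),(0,t_i))=\big(\kappa^p+1-(1-\kappa)^p\big)t_i^p\ge\kappa t_i^p .
\]
Thus $\mathcal R(w,\kappa\varphi)\ge c\kappa\Sigma(e)$. Since $p>1$, a fixed small $\kappa$ gives $\Sigma(e)\le Cr[u]^p$. Taking the mean over $e$ finishes the proof.
\end{proof}

\subsection{Selection of scales}\label{s42}
Let $\omega(x,r)=m(x,r)-m(x,2r)\ge0$. Given $\gamma>0$, call the scale $r$ \emph{good at $x$} if
\[
\omega(x,r)>0\qquad\text{and}\qquad\omega(x,2^ir)\le2^{\gamma i}\omega(x,r)\quad\text{for all integers }i\ge0 .
\]

\begin{lemma}\label{good}
There are $\gamma\in(0,1/p)$ and $\Lambda\ge2$, depending only on $N,s,p$, with the following property. If $r$ is good at $x$ and $d(x)\ge2\Lambda r$, then $x$ is a peak of height $\omega(x,r)/2$ at scale $r$.
\end{lemma}
\begin{proof}
Put $t=m(x,r)$ and $D_j=t-m(x,2^jr)$. Then $D_1=\omega(x,r)$ and $D_1\le D_j\le j2^{\gamma j}D_1$ for $j\ge1$. Let $j_0\ge1$ maximize $4^{-\gamma j}D_j$. Then $j_02^{-\gamma j_0}\ge4^{-\gamma}$. So $R=2^{j_0}r$ lies in $[2r,\Lambda r]$ for some $\Lambda$ depending only on $\gamma$.

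Write $D=D_{j_0}$. By maximality,
\[
u(y)\ge t-D\,(2|y-x|/R)^{2\gamma}\qquad\text{for }|y-x|\ge R .
\]
The function $v=u-t+8^{2\gamma}D$ is therefore nonnegative in $B_{4R}(x)$, and
\[
\inf_{B_R(x)}v=(8^{2\gamma}-1)D,\qquad T(v_-;x,R)\le D^{p-1}\int_{|y|>4}\frac{\big((2|y|)^{2\gamma}-8^{2\gamma}\big)^{p-1}}{|y|^{N+sp}}\,dy .
\]
Since $B_{2R}(x)\subset\Omega$, Lemma \ref{harnack} gives $T(v_+;x,R)\le o(1)D^{p-1}$ as $\gamma\to0$, where $o(1)$ depends only on $\gamma,N,s,p$. On $\{u>t-D_1/2\}$ we have $v\ge D/2$. So this set meets $B_{8R}(x)\setminus B_{4R}(x)$ in measure at most $o(1)R^N$. For small $\gamma$ this is \eqref{peak}.
\end{proof}

We fix these values of $\gamma$ and $\Lambda$.

\begin{proposition}\label{decay}
For all $r>0$,
\[
\int_\Omega g(u)\big(u-m(x,r)\big)\,dx\le Cr^\gamma[u]^p .
\]
\end{proposition}
\begin{proof}
Let $\widehat\omega(x,r)=\omega(x,r)$ if $r$ is good at $x$, and $\widehat\omega(x,r)=0$ otherwise. Take a grid of cubes of diameter $r/4$. In each cube $Q_i$ with $H_i:=\sup_{Q_i}\widehat\omega(\cdot,r)>0$, choose $x_i$ with $\widehat\omega(x_i,r)\ge H_i/2$. Then $m(x_i,r)\ge H_i/2>0$, so $B_r(x_i)\subset\Omega$. Apply Lemmas \ref{good} and \ref{interior} to the points with $d(x_i)\ge2\Lambda r$, and Lemma \ref{boundary} to the others. We obtain $r^{N-sp}\sum H_i^p\le Cr[u]^p$.

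The function $\varphi=\sum H_i\phi((\cdot-x_i)/r)$ belongs to $\Wo$ and lies above $\widehat\omega(\cdot,r)$. By the equation and \eqref{bump},
\begin{equation}\label{onescale}
\int_\Omega g(u)\,\widehat\omega(x,r)\,dx\le\langle Lu,\varphi\rangle\le[u]^{p-1}[\varphi]\le Cr^{1/p}[u]^p .
\end{equation}

Let $r_j=2^{-j}\operatorname{diam}\Omega$, so that $\omega(\cdot,r_j)=0$ for $j\le0$. If $\omega(x,r_j)>0$, choose $i\in\{1,\dots,j\}$ maximizing $2^{\gamma i}\omega(x,r_i)$. Then $r_i$ is good at $x$. Consequently
\[
\omega(x,r_j)\le\sum_{i=1}^j2^{-\gamma(j-i)}\,\widehat\omega(x,r_i)\qquad\text{for all }x .
\]
Since $\gamma<1/p$, \eqref{onescale} gives $\int g(u)\omega(x,r_j)\,dx\le C2^{-\gamma j}[u]^p$. By continuity, $u(x)-m(x,r_k)=\sum_{j>k}\omega(x,r_j)$. This proves the assertion for $r=r_k$, $k\ge0$. Intermediate radii follow by monotonicity, and for $r>r_0$ the integral equals $[u]^p$.
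\end{proof}

\subsection{Proof of Theorem \ref{energy}}
\emph{Step 1. Energy of local minimizers.} Let $u$ be a local minimizer. Fix $r_*$ with $Cr_*^\gamma\le\frac12$ in Proposition \ref{decay}. Put $m_*=\sup_xm(x,r_*)$ and $\chi=\min\{d/r_*,1\}\in\Wo$. Then $m(\cdot,r_*)\le m_*\chi$. As $[u]^p=\int g(u)u$, we get
\[
\tfrac12[u]^p\le\int_\Omega g(u)\,m(x,r_*)\,dx\le m_*\langle Lu,\chi\rangle\le Cm_*[u]^{p-1}.
\]
Apply \eqref{chain} with $y\in B$ and $\rho=\min\{r_*/8,\operatorname{dist}(B,\partial\Omega)/2\}$. It gives $m_*\le C\inf_Bu$, and hence $[u]\le C\inf_Bu$.

\smallskip
\emph{Step 2. Translations.} Let $\tau=|h|$ be small and $\tilde u=u\circ\Phi_\tau^{-1}$. Let $w$ be either $\tilde u$ or $\tilde u(\cdot+h)$. By \eqref{geo} and \eqref{Phi},
\[
w\in\Wo,\qquad w\ge m(\cdot,C\tau),\qquad[w]\le(1+C\tau)[u].
\]
Proposition \ref{decay} gives $\langle Lu,u+w\rangle\ge(2-C\tau^\gamma)[u]^p$, so $[u+w]\ge(2-C\tau^\gamma)[u]$. With $q=\max\{p,\frac p{p-1}\}$, Clarkson's inequalities in $L^p(\nu)$ yield
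\[
[u-w]^q\le2^q\max\{[u],[w]\}^q-[u+w]^q\le C\tau^\gamma[u]^q .
\]
Therefore, with $\vartheta=\gamma/q$,
\[
[u(\cdot+h)-u]\le[u-\tilde u]+[\tilde u(\cdot+h)-u]\le C|h|^\vartheta[u].
\]
For $|h|$ bounded below this is trivial. So \eqref{univ} holds for local minimizers.

\smallskip
\emph{Step 3. Minimal solutions.} Let $u$ be a bounded minimal solution and $\kappa\in(0,1)$. Choose $\theta\in(0,1)$ with $\theta^{p-1}>\kappa$. Since $g$ is continuous, positive and nondecreasing, there is $\eta>0$ with
\[
\kappa g(\theta t+\eta)\le\theta^{p-1}g(t)\qquad\text{for }0\le t\le\|u\|_\infty .
\]
The function $\tilde g(x,t)=\kappa g(\min\{t_+,\theta u(x)+\eta\})$ is bounded. So the functional $\frac1p[w]^p-\int_\Omega\int_0^{w(x)}\tilde g(x,t)\,dt\,dx$ has a global minimizer $v_\kappa\in\Wo$. It satisfies
\[
0\le Lv_\kappa=\tilde g(x,v_\kappa)\le\theta^{p-1}g(u)=L(\theta u),
\]
whence $0\le v_\kappa\le\theta u$. The truncation is thus inactive for $0\le w\le v_\kappa+\eta$, and $v_\kappa$ is a local minimizer for the nonlinearity $\kappa g$. By Steps 1 and 2 it satisfies \eqref{univ}.

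The family $\{v_\kappa\}$ is bounded in $\Wo$, and in $C^\alpha(\R^N)$ by Lemma \ref{holder}. Along a sequence $\kappa\to1$ it converges uniformly to some $v\le u$, and $J(\delta v_\kappa)\rightharpoonup J(\delta v)$ in $L^{p/(p-1)}(\nu)$. Hence $v$ solves \eqref{Pg}, and $v=u$ by minimality. Fatou's lemma gives \eqref{univ} for $u$.\qed

\section{Dichotomy result for $(P_\lambda)$}\label{s5}
In this section $f$ satisfies $(F_1)$, and $f_n=\min\{f,n\}$ for real $n>0$. Let $\xi_\Omega\in\Wo$ solve $L\xi_\Omega=1$. For $\mu>0$, the function $(\mu n)^{1/(p-1)}\xi_\Omega$ is a bounded supersolution of
\begin{equation}\label{trunc}
LU=\mu f_n(U)\ \text{ in }\Omega,\qquad U\in\Wo .
\end{equation}
So \eqref{trunc} has a bounded minimal solution, which lies below every supersolution of $(P_\mu)$.

\subsection{Construction of bounded solutions}

\begin{lemma}\label{bounded}
Given $\mu,A>0$, there are $C$ and $n_0$, depending also on $f,N,s,p,\Omega$, with the following property. Suppose that $n\ge n_0$ and that a solution $U$ of \eqref{trunc} satisfies $\int_\Omega f_n(U)\,dx\le A$. Then for $0<\lambda\le\mu(1-Cn^{-\beta/N})$ the problem $(P_\lambda)$ has a bounded minimal solution, and $f(u_\lambda)\le n$.
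\end{lemma}
\begin{proof}
Let $n>f(1)$ be large, and define $r$ by $|B_r|=2A/n$. The set $\{f(U)\ge n\}$ is compact by Lemma \ref{holder}, and its measure is at most $A/n$. It is therefore covered by the open sets $\{x:f(U(x+h))<n\}$, $h\in B_r$. So there is a finite set $Z\subset B_r$, containing $0$, such that
\[
V=\min_{h\in Z}U(\cdot+h)\qquad\text{satisfies}\qquad f(V)<n\ \text{ in }\R^N .
\]
In $D=\{d>r\}$ each of these translates satisfies $L(U(\cdot+h))\ge\mu f_n(V)=\mu f(V)$. By Lemma \ref{lattice}, $LV\ge\mu f(V)$ in $D$.

By \eqref{geo}, $\Phi=\Phi_r$ maps $\Omega$ into $D$. Put $W=V\circ\Phi$. Testing the inequality for $V$ with $\varphi\circ\Phi^{-1}$, where $0\le\varphi\in\Wo$, we get $L_aW\ge\mu f(W)\det D\Phi$ in $\Omega$, with
\[
a(x,y)=\Big(\frac{|x-y|}{|\Phi(x)-\Phi(y)|}\Big)^{N+sp}\det D\Phi(x)\det D\Phi(y).
\]
By \eqref{Phi}, we have $|a-1|\le\e$ and $\det D\Phi\ge1-\e$, where $\e$ is a fixed multiple of $r$, and hence of $n^{-1/N}$.

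Let $v\in\Wo$ solve $Lv=(1-\e)\mu f(W)$ in $\Omega$. Then $0\le Lv\le L_aW$. Lemma \ref{holder}, applied to $U$ and $v$, and the equation for $v$ give
\[
[v]+\|v\|_{C^\alpha(\R^N)}+\|W\|_{C^\alpha(\R^N)}\le Cn^{1/(p-1)}\le\e^{-M},\qquad M=1+\frac N{p-1}.
\]
By Proposition \ref{comp}, $\overline v=(1-C\e^\beta)v$ satisfies $\overline v\le\max\{W,\e^\beta\}$. In particular $f(\overline v)\le n$. Moreover $f(\e^\beta)\le(1+C\e^\beta)f(0)$, so $f(\overline v)\le(1+C\e^\beta)f(W)$. Consequently
\[
L\overline v=(1-C\e^\beta)^{p-1}(1-\e)\mu f(W)\ge\mu(1-C'\e^\beta)f(\overline v)\qquad\text{in }\Omega .
\]
Thus $\overline v$ is a bounded supersolution for the stated values of $\lambda$, and (K3) applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $B\Subset\Omega$ be a ball, and fix $0\le\varphi_0\in C_c^\infty(B)$ with $\int\varphi_0=1$. If $u$ is a bounded minimal solution of \eqref{Pg} and $t=\inf_Bu$, then Theorem \ref{energy} gives
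\begin{equation}\label{key}
g(t)\le\langle Lu,\varphi_0\rangle\le C[u]^{p-1}\le Ct^{p-1},
\end{equation}
with constants independent of $g$.

The function $\xi_\Omega$ is a bounded supersolution of $(P_\lambda)$ for small $\lambda$, so $\lambda^*>0$. By (K3), the minimal solutions $u_\lambda$ exist for $\lambda<\lambda^*$, are bounded, and increase with $\lambda$. By \eqref{key}, $t_\lambda=\inf_Bu_\lambda$ satisfies $\lambda f(t_\lambda)\le Ct_\lambda^{p-1}$. Since $\inf_{t>0}f(t)/t^{p-1}>0$, it follows that $\lambda^*<\infty$.

\smallskip
\emph{Proof of} (ii). The same inequality and superlinearity show that $t_\lambda$ stays bounded as $\lambda\uparrow\lambda^*$. By Theorem \ref{energy}, so does $[u_\lambda]$. Hence $u_\lambda\rightharpoonup u^*$ in $\Wo$ and $J(\delta u_\lambda)\rightharpoonup J(\delta u^*)$ in $L^{p/(p-1)}(\nu)$. By monotone convergence,
\[
\langle Lu^*,\varphi\rangle=\lambda^*\int_\Omega f(u^*)\varphi\,dx\qquad\text{for }0\le\varphi\in\Wo .
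\]
So $f(u^*)\in\Wo^*$ and $u^*$ solves $(P_{\lambda^*})$. Every supersolution of $(P_{\lambda^*})$ lies above all the $u_\lambda$, so $u^*$ is minimal. Monotone convergence also gives $[u_\lambda]^p=\lambda\int f(u_\lambda)u_\lambda\to[u^*]^p$, and the convergence is strong by uniform convexity.

To prove stability, extend $f$ by $f(0)$ to negative arguments. Let $F(t)=\int_0^tf$, which is convex, and let $I$ be the functional \eqref{I} with $G=\lambda^*F$. Let $\varphi$ be a test function for \eqref{stab}. Replacing it by $|\varphi|$, we may assume $\varphi\ge0$. For $t>0$, (K3) gives
\[
I(u^*-t\varphi)\ge I((u^*-t\varphi)_+)\ge I(u^*).
\]
Combining this with the equation, we obtain
\[
\lambda^*\int_\Omega\big(F(u^*-t\varphi)-F(u^*)+tf(u^*)\varphi\big)\,dx\le\int\Big(\frac{|\delta u^*-t\delta\varphi|^p-|\delta u^*|^p}p+tJ(\delta u^*)\delta\varphi\Big)\,d\nu .
\]
Multiply by $2/t^2$ and let $t\to0$. The integrand on the left is nonnegative, so Fatou's lemma applies. On the right we use dominated convergence, with the majorant $C(|\delta u^*|+|\delta\varphi|)^p$; when $p<2$ this bound holds for small $t$ because $|\delta\varphi|\le C_\varphi|\delta u^*|$. The result is \eqref{stab}.

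\smallskip
\emph{Proof of} (i). The number $A=\int_\Omega f(u^*)\,dx$ is at most $f(1)|\Omega|+[u^*]^p/\lambda^*$, hence finite. The minimal solution of \eqref{trunc} with $\mu=\lambda^*$ lies below $u^*$, so Lemma \ref{bounded} applies for every $n\ge n_0$. It remains to take
\[
n=\max\Big\{n_0,\Big(\frac{C\lambda^*}{\lambda^*-\lambda}\Big)^{N/\beta}\Big\}.
\]

\smallskip
\emph{Proof of} (iii). Let $\lambda>\lambda^*$ and $t_n=\inf_BU_n$. Suppose that $t_n$ is bounded along a sequence $n\to\infty$. By Theorem \ref{energy},
\[
\int_\Omega f_n(U_n)\,dx\le f(1)|\Omega|+\frac{[U_n]^p}\lambda
\]
is bounded along this sequence. Lemma \ref{bounded}, with $\mu=\lambda$, then produces bounded solutions for parameters arbitrarily close to $\lambda$. This contradicts the definition of $\lambda^*$.

Hence $t_n\to\infty$. By \eqref{key}, $\lambda\min\{f(t_n),n\}\le Ct_n^{p-1}$. For large $n$, superlinearity gives $\lambda f(t_n)>Ct_n^{p-1}$, and so $\lambda n\le Ct_n^{p-1}$. This is the stated lower bound. A supersolution of $(P_\lambda)$ would lie above every $U_n$, so none exists.\qed

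\begin{thebibliography}{99}
\bibitem{BLN} J. P. Borthagaray, W. Li, R. H. Nochetto, Quasi-linear fractional-order operators in Lipschitz domains, arXiv:2305.17818.
\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions, \emph{Boll. Unione Mat. Ital.} (8) 1-B (1998), 223--262.
\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} 1 (1996), 73--90.
\bibitem{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.
\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, \emph{Acta Math.} 224 (2020), 187--252.
\bibitem{CS} X. Cabr\'e, M. Sanch\'on, Semi-stable and extremal solutions of reaction equations involving the $p$-Laplacian, \emph{Commun. Pure Appl. Anal.} 6 (2007), 43--67.
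\bibitem{CaS} D. Castorina, M. Sanch\'on, Regularity of stable solutions of $p$-Laplace equations through geometric Sobolev type inequalities, \emph{J. Eur. Math. Soc.} 17 (2015), 2949--2975.
\bibitem{CSV} E. Cinti, J. Serra, E. Valdinoci, Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces, \emph{J. Differential Geom.} 112 (2019), 447--504.
\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1279--1299.
\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} 32 (2016), 1353--1392.
\bibitem{PZ} Y. Peng, W. Zou, Sharp dimension bounds for singular sets of stable solutions to fractional semilinear equations, arXiv:2612.14295.
\bibitem{RS} X. Ros-Oton, J. Serra, The extremal solution for the fractional Laplacian, \emph{Calc. Var. Partial Differential Equations} 50 (2014), 723--750.
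\bibitem{San} M. Sanch\'on, Boundedness of the extremal solution of some $p$-Laplacian problems, \emph{Nonlinear Anal.} 67 (2007), 281--294.
\bibitem{Sav} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.
\bibitem{SV} O. Savin, E. Valdinoci, Regularity of nonlocal minimal cones in dimension 2, \emph{Calc. Var. Partial Differential Equations} 48 (2013), 33--39.
\bibitem{Sil} L. Silvestre, H\"older estimates for solutions of integro-differential equations like the fractional Laplace, \emph{Indiana Univ. Math. J.} 55 (2006), 1155--1174.
\bibitem{X} Y. Xiao, Universal H\"older estimates for stable solutions to semilinear equations of fractional order, arXiv:2610.24727.
\bibitem{Z} W. Zhang, Stable solution and extremal solution for fractional $p$-Laplacian, arXiv:2403.16624.
\end{thebibliography}

\end{document}
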